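\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[The number of defining relations]
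{The number of defining relations for\\ generalized $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of relations needed to define a
generalized $q$-Schur algebra as a quotient of a quantized enveloping
algebra, over every field and for every value of the parameter. In
characteristic zero one relation, lying in the zero part, is enough
whenever the center of the Lie algebra has dimension at most one.
\end{abstract}
\maketitle

\parskip=2pt

\section*{Introduction}\noindent
Let $U$ be the quantized enveloping algebra of a root datum of finite
type, with reductive Lie algebra $\g$ and Weyl group $W$. A finite
saturated set $\pi$ of dominant weights determines a generalized
$q$-Schur algebra $S(\pi)=U/\Lambda$, the quantum analogue of an algebra
introduced by Donkin \cite{Donkin}. (Notation is explained in
\S\ref{sec:notation}.) Doty, Giaquinto and Sullivan
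\cite[Theorems 4.13, 5.3]{DGS} proved that, over $\Q(v)$ and in the
classical case over $\Q$, the ideal $\Lambda$ is generated by the
vanishing ideal of $W\pi$ in the zero part $U^0$. They deduced an
explicit infinite family of generators, and left open the problem of
selecting a finite subfamily in general.

We ask how many generators $\Lambda$ really needs. Write $\gen(\Lambda)$
for the least number of generators of $\Lambda$ as a two-sided ideal, and
$\gen^0(\Lambda)$ for the least number when they are required to lie in
$U^0$. The vanishing ideal of $W\pi$ cannot be generated in $U^0$ by
fewer elements than the rank of the root datum, but these two numbers
are usually far smaller.

The main result is Theorem \ref{thm:main}. Suppose that the ground field
has characteristic zero, the parameter $q$ being arbitrary; roots of
unity and $q=1$ are allowed. Let $c$ be the dimension of the center of
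$\g$. Let $d$ be the least dimension, and $d^0$ the least number of
distinct weights, of a simple $S(\pi)$-module. Then
\[
\gen(\Lambda)=\max\bigl(1,\lceil c/d^2\rceil\bigr),\qquad
\gen^0(\Lambda)=\max\bigl(1,\lceil c/d^0\rceil\bigr).
\]
Thus $\Lambda$ is generated by a single element of $U^0$, for every
$\pi$, when $\g$ is semisimple and when $\g=\mathfrak{gl}_n$. The same
formulas hold in positive characteristic, with a suitable $c$, if $q$ is
not a root of unity. In the remaining case both numbers are $1$ or both
are infinite, and Theorem \ref{thm:modular} says which. In
\S\ref{sec:explicit} we solve the selection problem of \cite{DGS}, with
the least possible number of generators when $\g$ is semisimple.

The closest earlier results on single generators concern rank one. Doty
and Giaquinto \cite{DG:2} presented the Schur algebra $S(2,r)$ as a
quotient of $U(\mathfrak{sl}_2)$ by one polynomial in the Cartan
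generator. The ideals of $U(\mathfrak{sl}_2)$ and $U_q(\mathfrak{sl}_2)$
are described in \cite{Bavula,Catoiu,LZ}. The device of adding
generators of different weights, used in \cite{LZ}, reappears in our
upper bound for $\gen(\Lambda)$. In higher rank the presentations of
\cite{DG:PSA,DGS} use a number of relations that grows with the rank.

To work at roots of unity we first need the theorem of \cite{DGS} over
an arbitrary commutative ring; this is Theorem \ref{thm:ring}. Its proof
is an adaptation of the filtration argument of \cite{PGSA,DG:cell}, and
we claim little novelty for it. Integral presentations appear already in
\cite{PGSA}, and in type $A$ in \cite{FG,Marko}. The main new step is
Proposition \ref{prop:wall}, by which one element of $U^0$ can bound all
the weights while having prescribed behavior within the bounds. What
remains is a problem about finite sets of points in the spectrum of a
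central subalgebra.

\section{Basic Notation}\label{sec:notation}\noindent
We follow \cite{Lusztig} and \cite{DGS} where possible.

\subsection{Root datum}
Fix a root datum $(X,\{\alpha_i\},Y,\{h_i\})$ of finite type, indexed by
$I$, with symmetrizing integers $d_i$. Let $n\ge1$ be the rank of $Y$ and
$H_1,\dots,H_n$ a basis. For $\lambda\in X$ put
$\lambda_i=\bil{h_i}{\lambda}$ and
$\bar\lambda=(\lambda_i)_{i\in I}\in\Z^I$. Put
\[
Q=\textstyle\sum_i\Z\alpha_i,\qquad X_0=\{\xi\in X\mid\bar\xi=0\}.
\]
Then $Q\cap X_0=0$, and $X_0=0$ exactly when $\g$ is semisimple. Let
$\pi\subset X^+$ be finite, nonempty and saturated; the last condition
means that $\mu\in\pi$ whenever $\mu\in X^+$ and $\mu\le\lambda\in\pi$.

\subsection{Binomial coefficients}
Let $k$ be a commutative ring and $q\in k^\times$. We regard $k$ as an
algebra over $\A=\Z[v,v^{-1}]$ by $v\mapsto q$, and put $q_i=q^{d_i}$.
For $m\in\Z$, $t\in\N$ let
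\[
\binom{m}{t}_z=\prod_{s=1}^t\frac{z^{m-s+1}-1}{z^s-1}\in\Z[z,z^{-1}],
\qquad \sqbinom{m}{t}_i=q_i^{t(t-m)}\binom{m}{t}_{q_i^2}.
\]
If $z$ is specialized to an element of order $l$ in a field, the
$q$-Lucas formula says that
\begin{equation}\label{eq:lucas}
\binom{m'l+m''}{t'l+t''}_z=\binom{m'}{t'}\binom{m''}{t''}_z
\qquad(0\le m'',t''<l).
\end{equation}

\subsection{The zero part}\label{zero}
View $\Q(v)[Y]$ as an algebra of functions on $X$, by
$K_h(\lambda)=v^{\bil{h}{\lambda}}$. Its elements with all values in $\A$
specialize to functions $X\to k$. Let $U^0$ be the $k$-span of these
functions. It is an algebra, stable under $\lambda\mapsto-\lambda$ and
under the translations $f\mapsto f^\mu$, where
$f^\mu(\lambda)=f(\lambda+\mu)$.

The products $\prod_a\binom{H_a}{t_a}_v$ form a basis of
$\Q(v)[K_{H_1},\dots,K_{H_n}]$, and their values on $\N^n$ form a
unitriangular matrix over $\A$. It follows that $U^0$ is spanned by the
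functions $K_h\prod_a\binom{H_a}{t_a}_q$, and that every function on a
finite subset of $X$ extends to an element of $U^0$. For $D\subset X$ let
$\I(D)$ be the ideal of all $f\in U^0$ vanishing on $D$.

When $k$ is a field, \eqref{eq:lucas} gives the following descriptions.

{\it Case 1: $q$ is not a root of unity.} Then $U^0=k[Y]$.

{\it Case 2: $q$ has finite order $\ell$, and $k$ has characteristic
$0$.} Then $U^0$ consists of the functions that are polynomial on each
coset of $\ell X$.

{\it Case 3: $q$ has finite order $\ell$, and $k$ has characteristic
$p>0$.} Then $U^0$ consists of the functions that are periodic modulo
$\ell p^rX$ for some $r$.

\noindent
In Cases 2 and 3 let $l_i$ be the order of $q_i^2$, a divisor of $\ell$.
In Case 1 we put $\ell=l_i=1$.

\subsection{The algebra $U$}\label{U}
Let $U^+$ and $U^-$ be the specializations to $k$ of Lusztig's
$\A$-forms, generated by the $E_i^{(a)}$ and by the $F_i^{(a)}$. Let $U$
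be the $k$-algebra generated by $U^-$, $U^0$, $U^+$ with the relations

(a) $fE_i^{(a)}=E_i^{(a)}f^{a\alpha_i}$ and
$F_i^{(a)}f=f^{a\alpha_i}F_i^{(a)}$ for $f\in U^0$;

(b) $E_i^{(a)}F_j^{(b)}=F_j^{(b)}E_i^{(a)}$ for $i\ne j$;

(c) $\displaystyle E_i^{(a)}F_i^{(b)}=\sum_{t=0}^{\min(a,b)}
F_i^{(b-t)}E_i^{(a-t)}\sqbinom{h_i+a-b}{t}_i$.

\noindent
By \cite[23.1.3, 23.2]{Lusztig}, $U$ acts on Lusztig's modified algebra
${}_k\dot U$. The triangular basis of the latter shows that the action is
faithful and that $U\simeq U^-\otimes U^0\otimes U^+$. The algebra $U$ is
graded by $Q$. It has an involution $\omega$ which interchanges
$E_i^{(a)}$ and $F_i^{(a)}$ and sends $f(\lambda)$ to $f(-\lambda)$.

For $(k,q)=(\Q(v),v)$ and $(\Q,1)$ we obtain the quantized and classical
enveloping algebras used in \cite{DGS}. For $q=1$ in characteristic $p$ we
obtain the hyperalgebra. In general $U$ is the divided power form with a
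zero part that may be larger than Lusztig's; already for a torus, such an
enlargement is needed to have a surjection onto $S(\pi)$.

\subsection{The algebra $S(\pi)$}\label{S}
Let $S(\pi)$ be the specialization to $k$ of the image of ${}_\A\dot U$
in the generalized $q$-Schur algebra over $\Q(v)$. It is free over $k$ of
rank $\sum_{\lambda\in\pi}D_\lambda^2$, where $D_\lambda$ is the
dimension of the Weyl module of highest weight $\lambda$; see
\cite[29.2]{Lusztig}, \cite[\S5]{PGSA}, \cite[2.11]{DGS}. There is a
surjection $U\to S(\pi)$ preserving divided powers and sending $f\in U^0$
to $\sum_{\mu\in W\pi}f(\mu)1_\mu$. Its kernel is the {\em defining
ideal} $\Lambda$.

Over a field, the simple $S(\pi)$-modules are the simple highest weight
modules $L(\lambda)$ for $\lambda\in\pi$. They are absolutely simple, and
the dominant conjugate of any weight of $L(\lambda)$ is $\le\lambda$. For
$\xi\in X_0$, the module $L(\lambda+\xi)$ is $L(\lambda)$ with its
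weights shifted by $\xi$.

\section{The defining ideal over a commutative ring}\noindent
In this section $k$ is any commutative ring. We use the following
consequence of the theory of canonical bases
\cite[14.3.2, 14.4.11]{Lusztig}: for $\lambda\in X^+$, the module
$U^-/\sum_i\sum_{a>\lambda_i}U^-F_i^{(a)}$ is free of rank $D_\lambda$
over $k$.

\begin{thm}\label{thm:ring}
The ideal $\Lambda$ is generated by $\I(W\pi)$.
\end{thm}

\begin{proof}
Let $T=U/U\I(W\pi)U$, which maps onto $S(\pi)$. It suffices to show that
$T$ is spanned by $\sum_{\lambda\in\pi}D_\lambda^2$ elements. We use
induction on $|\pi|$, starting with the empty set.

The image of $U^0$ in $T$ is spanned by orthogonal idempotents $1_\mu$
($\mu\in W\pi$) with sum $1$. Put $1_\mu=0$ for other $\mu\in X$. Apply
\ref{U}(a) to a function that restricts to a delta function on a large
finite set. This gives $E_i^{(a)}1_\mu=1_{\mu+a\alpha_i}E_i^{(a)}$ and
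$F_i^{(a)}1_\mu=1_{\mu-a\alpha_i}F_i^{(a)}$ for all $\mu\in X$.

Let $\lambda$ be maximal in $\pi$, and let $\mu\in W\lambda$ with
$a=\mu_i\ge0$. For $t\ge1$ the weight $\mu$ is interior to the string
from $\mu+t\alpha_i$ to $s_i\mu-t\alpha_i$. So the common dominant
conjugate of these two weights is $>\lambda$, and neither lies in
$W\pi$. The image of \ref{U}(c) under $\omega$ now gives
$1_{s_i\mu}=F_i^{(a)}1_\mu E_i^{(a)}$. Hence $T1_\lambda T$ contains
$1_\mu$ for all $\mu\in W\lambda$. By induction, $T/T1_\lambda T$ is
spanned by $\sum_{\lambda'\in\pi-\{\lambda\}}D_{\lambda'}^2$ elements.

Taking $\mu=\lambda$ above, we find that $T1_\lambda T=U^-1_\lambda U^+$
and that $F_i^{(a)}1_\lambda=0=1_\lambda E_i^{(a)}$ for $a>\lambda_i$. By
the quoted result and its analogue for $U^+$, each of $U^-1_\lambda$ and
$1_\lambda U^+$ is spanned by $D_\lambda$ elements. So $T1_\lambda T$ is
spanned by $D_\lambda^2$ elements.
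\end{proof}

\section{Bounding the weights}\noindent
From now on $k$ is a field. In this section we find ways of forcing the
$h_i$ to act semisimply, with finitely many integer values, in a
quotient of $U$.

\subsection{}\label{O}
Let $\OO_i$ be the algebra of functions on $\Z$ obtained as in
\ref{zero}, with parameter $q_i^2$. It is generated by $\kappa^{\pm1}$
and the $b_t$, where
\[
\kappa(m)=q_i^{2m},\qquad b_t(m)=\binom{m}{t}_{q_i^2}.
\]
For $\phi\in\OO_i$ let $\phi(h_i)\in U^0$ be the function
$\lambda\mapsto\phi(\lambda_i)$. Let $\mm_m\subset\OO_i$ be the maximal
ideal of the point $m\in\Z$.

Since $\kappa b_t$ is a linear combination of $b_t$ and $b_{t+1}$, any
$\phi$ becomes a linear combination of the $b_t$ after multiplication by
a power of $\kappa$. Unitriangularity then shows that
\begin{equation}\label{eq:bt}
\text{the $b_t$ with $t\ge N$ generate the ideal }
\mm_0\mm_1\cdots\mm_{N-1}.
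\end{equation}

The first step in the next proof is a divided power version of a
familiar argument for $U_q(\mathfrak{sl}_2)$; compare
\cite[Chapter 2]{Jantzen}.

\begin{lem}\label{lem:rankone}
Let $R$ be a quotient of $U$ in which $E_i^{(a)}=F_i^{(a)}=0$ for all
$a\ge N$. Then the image of $\OO_i$ in $R$ contains orthogonal
idempotents $e_m$ $(|m|<N)$, with sum $1$, such that
$\phi(h_i)e_m=\phi(m)e_m$ for all $\phi\in\OO_i$. If we put $e_m=0$ for
other $m$, then $ue_m=e_{m+\beta_i}u$ for every $u$ of degree
$\beta\in Q$.
\end{lem}

\begin{proof}
We drop the index $i$ from $E$ and $F$. The element
$B_t=\sqbinom{h_i}{t}_i$ is a unit multiple of $b_t(h_i)$ in $U^0$, and
\begin{equation}\label{eq:EF}
E^{(t)}F^{(t)}=\sum_{a=0}^tF^{(a)}E^{(a)}B_{t-a}.
\end{equation}
The left side is zero in $R$ for $t\ge N$.

Suppose that $f\in U^0$ and $E^{(a)}f=0$ for all $a>j$. Multiply
\eqref{eq:EF} on the right by $E^{(j)}f$. The terms with $a\ge1$ vanish,
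and we obtain $E^{(j)}f\,b_t(h_i+2j)=0$ for $t\ge N$. Start with $f=1$,
$j=N-1$ and descend to $j=0$. This gives
\[
\prod_{j=0}^{N-1}b_{t_j}(h_i+2j)=0\qquad(\text{all } t_j\ge N).
\]
By \eqref{eq:bt}, a finite product of ideals $\mm_m$ with $m<N$ maps to
zero. Using $\omega$, so does a finite product of ideals $\mm_m$ with
$m>-N$. Hence there are orthogonal idempotents $e_m$ $(|m|<N)$ in the
image of $\OO_i$, with sum $1$, such that a power of $\mm_m$ kills
$e_m$. The rule $ue_m=e_{m+\beta_i}u$ follows from \ref{U}(a).

It remains to prove that $\mm_me_m=0$. By symmetry we may assume $m\ge0$,
and we use descending induction on $m$. For $a\ge1$ we have
\[
E^{(a)}\mm_me_m=\mm_{m+2a}e_{m+2a}E^{(a)}=0 .
\]
Take $t>m+N$ and multiply \eqref{eq:EF} on the right by $e_m$. The terms
with $a\ge N$ vanish by hypothesis. Those with $1\le a<N$ vanish because
$b_{t-a}\in\mm_m$. Thus $b_t(h_i)e_m=0$ for all $t>m+N$, and so
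$\mm_0\cdots\mm_{m+N}$ kills $e_m$. The factors other than $\mm_m$ are
comaximal with every power of $\mm_m$. Hence $\mm_me_m=0$.
\end{proof}

\subsection{}\label{b}
For $\nu\in\Z^I$ let $\bb_\nu$ be the ideal of $U^0$ generated by all
$\phi(h_i)$ with $i\in I$, $\phi\in\OO_i$ and $\phi(\nu_i)=0$. These
ideals are pairwise comaximal. For a finite set $\Omega\subset\Z^I$ put
$\bb_\Omega=\bigcap_{\nu\in\Omega}\bb_\nu$. Let $\square_N$ be the set of
$\nu\in\Z^I$ with all $|\nu_i|<N$. If the hypothesis of Lemma
\ref{lem:rankone} holds for every $i$, then $\bb_{\square_N}$ maps to
zero in $R$.

In Cases 1 and 2, if $\ell$ divides $N$ and $a\ge N$, then
$\sqbinom{a}{N}_i\ne0$; in Case 2 this comes from \eqref{eq:lucas}. So
$E_i^{(a)}$ is a multiple of $E_i^{(N)}$, and $(E_i^{(\ell)})^s$ is a
nonzero scalar multiple of $E_i^{(s\ell)}$. The same holds for $F_i$.

\begin{prop}\label{prop:wall}
Assume Case 1 or 2. For every finite $\Omega\subset\Z^I$ and every
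$g\in U^0$, there is an $f\in g+\bb_\Omega$ such that
$\bb_\Omega\subset UfU$.
\end{prop}

\begin{proof}
Choose $M\ge1$ with $\Omega\subset\square_M$. Let $\ww_i$ be the ideal of
$U^0$ generated by the $\phi(h_i)$, where $\phi\in\OO_i$ vanishes on
\[
V_i=\{m\in\Z\mid M\le|m|<M+2l_i\}.
\]
It is comaximal with $\bb_{\square_M}$. So we can choose $f$ with
\[
f\equiv g\bmod\bb_\Omega,\qquad
f\equiv1\bmod\bb_{\square_M-\Omega},\qquad
f\equiv1\bmod\ww_i\quad(i\in I).
\]
Put $R=U/UfU$ and fix $i$.

We claim that the translates $f^{s\ell\alpha_i}$ ($s\in\N$) generate the
unit ideal of $U^0$. If not, they are all killed by a homomorphism $x$
from $U^0$ to the algebraic closure $\bar k$.

In Case 1 define $x_u(K_h)=x(K_h)u^{\bil{h}{\alpha_i}}$ for
$u\in\bar k^\times$. Then $x_u(f)$ is a Laurent polynomial in $u$ which
vanishes at all $q^s$, hence identically. We can choose $u$ so that
$x_u(\kappa(h_i))=q_i^{2M}$. Then $x_u$ kills $\ww_i$, so $x_u(f)=1$, a
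contradiction.

In Case 2, $x$ is given by a coset $\mu+\ell X$ and a point
$y\in\bar k\otimes X$. Let $x_u$ be given by the same coset and the point
$y+u\alpha_i$. The polynomial $x_u(f)$ vanishes for $u\in\ell\N$, hence
identically. Choose $u$ so that $\bil{h_i}{y+u\alpha_i}$ is an element of
$V_i$ congruent to $\mu_i$ modulo $l_i$. Again $x_u$ kills $\ww_i$, a
contradiction. The claim is proved.

Write $1=\sum_{s=0}^tg_sf^{s\ell\alpha_i}$ with $g_s\in U^0$. Since
\[
(E_i^{(\ell)})^tf^{s\ell\alpha_i}
=(E_i^{(\ell)})^{t-s}f\,(E_i^{(\ell)})^s,
\]
the element $E_i^{(\ell)}$ is nilpotent in $R$, and similarly so is
$F_i^{(\ell)}$. By \ref{b}, Lemma \ref{lem:rankone} applies and provides
idempotents $e_m$. For $m\in V_i$ we have $\ww_ie_m=0$, whence
$e_m=fe_m=0$.

Let $m$ be the largest integer with $e_m\ne0$, and suppose $m\ge M$.
There is a multiple $a$ of $l_i$ with $0\le a\le m$ and
$M\le m-2a<M+2l_i$. By \eqref{eq:EF} and maximality,
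\[
E_i^{(a)}F_i^{(a)}e_m=\sqbinom{m}{a}_ie_m\ne0 .
\]
But $F_i^{(a)}e_m=e_{m-2a}F_i^{(a)}=0$. This contradiction, and its mirror
image under $\omega$, show that $e_m=0$ for $|m|\ge M$. As $i$ was
arbitrary, $\bb_{\square_M}\subset UfU$. Finally, if $g'\in\bb_\Omega$
then $g'(1-f)\in\bb_{\square_M}$, so $g'\in UfU$.
\end{proof}

\section{Main result}\label{sec:main}\noindent
Throughout this section we assume Case 1 or 2; in particular $k$ is
infinite. After three lemmas we compute $\gen(\Lambda)$ and
$\gen^0(\Lambda)$ in \ref{thm:main}.

\subsection{The algebra $Z$}\label{Z}
Put
\[
Z=U^0/\bb_0,\qquad \bar Y=Y\big/\textstyle\sum_i\Z\,2d_ih_i,\qquad
c=\dim_k(k\otimes\bar Y),
\]
and let $c'=\max(1,c)$. In characteristic zero $c=n-|I|$ is the dimension
of the center of $\g$. In Case 1, $Z$ is the group algebra $k[\bar Y]$.
In Case 2 it is a finite product of copies of the symmetric algebra of
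$k\otimes\bar Y$, one for each coset $\mu+\ell X$ with $l_i\mid\mu_i$ for
all $i$.

Evaluation at $\xi\in X_0$ defines a maximal ideal $\mathfrak n_\xi$ of
$Z$. These ideals are distinct, and in both cases
$\dim\mathfrak n_\xi/\mathfrak n_\xi^2=c$. For a finite $P\subset X_0$ put
$\pp(P)=\bigcap_{\xi\in P}\mathfrak n_\xi$.

\begin{lem}\label{lem:ci}
Let $P\subset X_0$ be finite and nonempty. There are elements
$\theta_\xi$ $(\xi\in P)$ and $y_2,\dots,y_{c'}$ of $Z$ such that
\[
\pp(P')=\Bigl(\,\prod_{\xi\in P'}\theta_\xi,\ y_2,\dots,y_{c'}\Bigr)
\]
for every nonempty $P'\subset P$.
\end{lem}

\begin{proof}
We may work separately in each factor of a product decomposition of $Z$.
In a factor containing no point of $X_0$, take $\theta_\xi=1$ and
$y_r=0$.

Write $\bar Y\simeq\Z^{c_0}\times\Gamma$ with $\Gamma$ finite. The lattice
$\bar Y/\Gamma$ is dual to $X_0$. If $c_0\ge1$, choose its basis so that
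the first vector is injective on $P$, and let $x_1,\dots,x_{c_0}$ be the
corresponding coordinates. The factors to be considered are
$k[x_1,\dots,x_{c_0}]$ in Case 2, and
$k[x_1^{\pm1},\dots,x_{c_0}^{\pm1}]\otimes k[\Gamma_p]$ in Case 1. Here
$\Gamma_p$ is the Sylow $p$-subgroup of $\Gamma$ in characteristic $p$,
and is trivial in characteristic zero. It has $c-c_0$ generators
$\gamma$.

Suppose $c_0\ge1$. Put $\theta_\xi=x_1-x_1(\xi)$ if $\xi$ belongs to the
factor, and $\theta_\xi=1$ otherwise. For $2\le r\le c_0$ put
$y_r=x_r-g_r(x_1)$, where the polynomial $g_r$ is chosen so that $y_r$
vanishes at the points of $P$ in the factor. The remaining $y_r$ are the
elements $\gamma-1$. These have the required property. If $c_0=0$, then
$P=\{0\}$, and on each factor $\mathfrak n_0$ is generated by at most
$c'$ elements.
\end{proof}

\subsection{}\label{piprime}
The group $X_0$ acts freely on $X/Q$. Choose a union $X'$ of cosets of
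$Q$ such that $X$ is the disjoint union of the sets $X'+\xi$, for
$\xi\in X_0$. Then $\lambda\mapsto\bar\lambda$ is injective on $X'$, and
$\pi'=(\pi+X_0)\cap X'$ is finite and saturated. Put
\[
\Omega=\{\bar\mu\mid\mu\in W\pi\}=\{\bar\mu\mid\mu\in W\pi'\}.
\]
Clearly $\bb_\Omega\subset\I(W\pi)$. Write $[f]$ for the class in $Z$ of
$f\in U^0$. By the Chinese remainder theorem, $f\mapsto([f^\mu])_\mu$
identifies $U^0/\bb_\Omega$ with $\prod_{\mu\in W\pi'}Z$.

For $\mu\in W\pi'$ put
\[
P_\mu=\{\xi\in X_0\mid\mu+\xi\in W\pi\},\qquad\pp_\mu=\pp(P_\mu).
\]
The sets $P_\mu$ are finite and nonempty, and $\I(W\pi)/\bb_\Omega$ is
identified with $\prod_\mu\pp_\mu$. Since $\pi$ is saturated,
\begin{equation}\label{eq:nested}
P_\lambda\subset P_\mu\quad\text{if $\lambda\in\pi'$ and $\mu$ is a
weight of $L(\lambda)$.}
\end{equation}
Finally put $\epsilon_i=[K_{d_ih_i}]$. Then $\epsilon_i^2=1$, because
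$K_{2d_ih_i}=\kappa(h_i)$.

\begin{lem}\label{lem:psi}
There is a surjective homomorphism $\psi:U\to S(\pi')\otimes Z$, with
kernel $U\bb_\Omega U$, such that
\[
E_i^{(a)}\mapsto E_i^{(a)}\otimes\epsilon_i^a,\qquad
F_i^{(a)}\mapsto F_i^{(a)}\otimes1,\qquad
f\mapsto\sum_{\mu\in W\pi'}1_\mu\otimes[f^\mu].
\]
\end{lem}

\begin{proof}
The relations of $U^\pm$ are homogeneous, and relations \ref{U}(a), (b)
are evidently respected. Relation \ref{U}(c) is respected because
\begin{equation}\label{eq:sign}
\sqbinom{h_i+\mu_i+s}{t}_i\ \text{ has class }\
\epsilon_i^t\sqbinom{\mu_i+s}{t}_i\ \text{ in $Z$}.
\end{equation}
So $\psi$ exists. It is surjective and kills $\bb_\Omega$.

Let $T=U/U\bb_\Omega U$. The map $\prod_\mu Z\to T$ gives idempotents
$1_\mu\in T$ and a diagonal map $Z\to T$; put $1_\mu=0$ for
$\mu\in X'-W\pi'$. Given $z\in Z$ and $\mu\in X'$, choose $f$ with
$[f^\nu]=\delta_{\nu\mu}z$ for all $\nu$ in a large finite subset of
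$X'$. Then \ref{U}(a) gives
$E_i^{(a)}1_\mu z=1_{\mu+a\alpha_i}zE_i^{(a)}$, and similarly for
$F_i^{(a)}$. In particular the image of $Z$ is central. By
\eqref{eq:sign}, the assignments
\[
E_i^{(a)}\mapsto\epsilon_i^aE_i^{(a)},\qquad
F_i^{(a)}\mapsto F_i^{(a)},\qquad
f\mapsto\textstyle\sum_{\mu\in W\pi'}f(\mu)1_\mu
\]
define a homomorphism $U\to T$. By Theorem \ref{thm:ring} it factors
through $S(\pi')$. The resulting map $S(\pi')\otimes Z\to T$ is inverse
to the map induced by $\psi$, as one sees on generators.
\end{proof}

For $\lambda\in\pi'$ let $\psi_\lambda:U\to\End L(\lambda)\otimes Z$ be
the surjection induced by $\psi$. Using a basis of weight vectors, we
regard $\psi_\lambda(u)$ as a matrix over $Z$. If $f\in U^0$, this matrix
is diagonal, and its entries are the $[f^\mu]$ for the weights $\mu$ of
$L(\lambda)$.

\begin{lem}\label{lem:criterion}
A subset $G$ of $\Lambda$ generates $\Lambda$ if and only if

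{\rm(a)} $\bb_\Omega\subset UGU$, and

{\rm(b)} for each $\lambda\in\pi'$, the entries of the matrices
$\psi_\lambda(u)$ $(u\in G)$ generate the ideal $\pp_\lambda$ of $Z$.
\end{lem}

\begin{proof}
Let $\rr$ be the radical of $S'=S(\pi')$. By the Wedderburn--Malcev
theorem, $S'=S_0\oplus\rr$ for a subalgebra
$S_0\simeq\prod_{\lambda\in\pi'}\End L(\lambda)$ containing the $1_\mu$.
By \eqref{eq:nested}, the ideal of $S_0\otimes Z$ generated by all
$1_\mu\otimes\pp_\mu$ is
\[
\Lambda_0=\prod_{\lambda\in\pi'}\End L(\lambda)\otimes\pp_\lambda .
\]
Put $\Lambda'=\psi(\Lambda)$. Theorem \ref{thm:ring} gives
$\Lambda'=S'\Lambda_0S'$, and hence
\begin{equation}\label{eq:split}
\Lambda'=\Lambda_0\oplus(\rr\Lambda'+\Lambda'\rr),
\end{equation}
where the second summand lies in $\rr\otimes Z$.

Let $J=\psi(UGU)$. Condition (b) says exactly that $J$ and $\Lambda'$
have the same image modulo $\rr\otimes Z$. So (a) and (b) are necessary.
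Conversely, (b) and \eqref{eq:split} imply
$\Lambda'=J+\rr\Lambda'+\Lambda'\rr$. Since $\rr$ is nilpotent, iteration
gives $J=\Lambda'$. Condition (a) says that $UGU$ contains $\ker\psi$, so
$UGU=\Lambda$.
\end{proof}

We can now count the generators.

\begin{thm}\label{thm:main}
Suppose that $k$ has characteristic zero or that $q$ is not a root of
unity. Let $c$ be as in \ref{Z}. Let $d$ be the least dimension, and
$d^0$ the least number of distinct weights, of the modules $L(\lambda)$
for $\lambda\in\pi$. Then
\[
\gen(\Lambda)=\max\bigl(1,\lceil c/d^2\rceil\bigr),\qquad
\gen^0(\Lambda)=\max\bigl(1,\lceil c/d^0\rceil\bigr).
\]
\end{thm}

\begin{proof}
By \ref{S}, the numbers $d$ and $d^0$ are the same for $\pi'$ as for
$\pi$.

{\it Lower bounds.} We have $\Lambda\ne0$, since $U$ is infinite
dimensional. For $\xi\in P_\lambda$ the ideal $\pp_\lambda$ maps onto
$\mathfrak n_\xi/\mathfrak n_\xi^2$, so it needs at least $c$ generators.
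If $m$ elements generate $\Lambda$, Lemma \ref{lem:criterion}(b) therefore
gives $m(\dim L(\lambda))^2\ge c$ for all $\lambda\in\pi'$. If they lie in
$U^0$, each contributes only one entry for each weight of $L(\lambda)$,
and so $md^0\ge c$.

For the upper bounds apply Lemma \ref{lem:ci} to $P=\bigcup_\mu P_\mu$,
and put $\Theta_\mu=\prod_{\xi\in P_\mu}\theta_\xi$. Thus
$\pp_\mu=(\Theta_\mu,y_2,\dots,y_{c'})$. By \eqref{eq:nested},
$\Theta_\lambda$ divides $\Theta_\mu$ when $\mu$ is a weight of
$L(\lambda)$.

{\it Upper bound for $\gen(\Lambda)$.} Suppose $md^2\ge c'$. There are $m$
elements of $\Lambda_0$ whose entries in the block $\lambda$ include
$\Theta_\lambda,y_2,\dots,y_{c'}$, for every $\lambda\in\pi'$. Lift them
to $u_1,\dots,u_m\in\Lambda$. These satisfy \ref{lem:criterion}(b), and we
modify $u_1$ to obtain (a).

Take a multiple $N$ of $\ell$ so large that $\Omega\subset\square_N$,
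that $\psi$ kills all $E_i^{(N)}$ and $F_i^{(N)}$, and that $u_1$ has no
component of degree $\pm N\alpha_i$. Choose $\eta\in U^0$ congruent to
$1$ modulo $\bb_\Omega$ and to $0$ modulo $\bb_{\square_N-\Omega}$. Put
\[
u'=\eta u_1+1-\eta,\qquad
u=u'+\textstyle\sum_i\bigl(E_i^{(N)}+F_i^{(N)}\bigr).
\]
Then $\psi(u)=\psi(u_1)$, so $u\in\Lambda$. Every two-sided ideal of $U$
is $Q$-graded: the degrees are separated by conjugation with the $K_h$ in
Case 1, and by commutators with the linear functions $h\in Y$ in Case 2.
Hence $UuU$ contains $u'$ and all $E_i^{(N)}$, $F_i^{(N)}$. By \ref{b} it
contains $\bb_{\square_N}$. For $g\in\bb_\Omega$ we have
$g\eta\in\bb_{\square_N}$, so
$g=gu'+g\eta(1-u_1)\in UuU$. Thus $u,u_2,\dots,u_m$ generate $\Lambda$.

{\it Upper bound for $\gen^0(\Lambda)$.} Suppose $md^0\ge c'$. For each
pair $s=(j,\mu)$, with $1\le j\le m$ and $\mu\in W\pi'$, we shall choose
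an element
\[
f_s=g_s+z_s\in\pp_\mu,\qquad g_s\in\Theta_\mu Z,\qquad
z_s=\sum_{r=2}^{c'}a_s^{\,r-2}y_r .
\]
Here the $a_s$ are distinct elements of $k$, fixed in advance. By
Vandermonde's determinant, any $c'-1$ of the $z_s$ have the same span as
the $y_r$, and any $c'$ of them satisfy a linear relation with all
coefficients nonzero.

Put $g_s=0$ unless $s=(1,\lambda)$ with $\lambda\in\pi'$. We define the
remaining $g_s$ by induction on $\lambda$ for the order $\le$. Choose a
set $\Sigma$ of $c'$ pairs $(j,\mu)$, with $\mu$ a weight of
$L(\lambda)$, that contains $s_0=(1,\lambda)$. Take a relation
$\sum_{s\in\Sigma}\gamma_sz_s=0$ with $\gamma_{s_0}=1$, and set
\[
g_{s_0}=\Theta_\lambda-\sum_{s\in\Sigma-\{s_0\}}\gamma_sg_s .
\]
The $g_s$ on the right have already been defined, and are divisible by
$\Theta_\lambda$. So $g_{s_0}\in\Theta_\lambda Z$, as required. Now
$\sum_{s\in\Sigma}\gamma_sf_s=\Theta_\lambda$. The ideal generated by the
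$f_s$ ($s\in\Sigma$) thus contains $\Theta_\lambda$, then the $g_s$ and
$z_s$ for $s\in\Sigma$, and finally the $y_r$. It is therefore
$\pp_\lambda$.

By \ref{piprime} there are $f_1,\dots,f_m\in\I(W\pi)$ with
$[f_j^\mu]=f_{(j,\mu)}$ for all $j$ and $\mu$. They satisfy
\ref{lem:criterion}(b). By Proposition \ref{prop:wall} we can change
$f_1$ modulo $\bb_\Omega$ so that (a) holds as well.
\end{proof}

\begin{cor}\label{cor:main}
Suppose that $k$ has characteristic zero and that the center of $\g$ has
dimension at most one. Then, for every $q$ and $\pi$, the ideal $\Lambda$
is generated by one element of $U^0$.
\end{cor}

Over $\Q(v)$, and in the classical case, $d=d^0$ is the least size of the
$W$-orbit of a minimal element of $\pi$. Indeed, if $\lambda$ is minimal,
the weights of $L(\lambda)$ form one orbit and have multiplicity one, and
every simple module has such an orbit among its weights.

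\section{Roots of unity in positive characteristic}\noindent
It remains to treat Case 3, where $U^0$ is spanned by idempotents and the
answer takes a different form.

\begin{thm}\label{thm:modular}
Suppose that $k$ has characteristic $p>0$ and that $q$ has finite order
$\ell$. If $X_0=0$ and every connected component of the Dynkin diagram
contains a vertex $j$ with $l_j\alpha_j\notin\ell X$, then $\Lambda$ is
generated by one idempotent of $U^0$. Otherwise $\Lambda$ is not finitely
generated.
\end{thm}

\begin{proof}
Let $\chi_r\in U^0$ be the characteristic function of the complement of
$W\pi+\ell p^rX$, and put $J_r=U\chi_rU$. Each $f\in\I(W\pi)$ equals
$f\chi_r$ for large $r$. By Theorem \ref{thm:ring}, $\Lambda$ is the
union of the increasing chain of ideals $J_r$. We must decide whether
the chain stops.

Assume the stated condition. Choose $r$ so that no nonzero difference of
elements of $W\pi$ lies in $p^rX$, and work in $R=U/J_r$. Suppose that
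$l_j\alpha_j\notin\ell X$ and $s\ge r$, and put $\beta=l_jp^s\alpha_j$.
If $\beta$ were congruent modulo $\ell p^rX$ to a difference of elements
of $W\pi$, that difference would be zero. Then $\beta\in\ell X$, which is
impossible since $p\nmid\ell$. Hence
$(1-\chi_r)E_j^{(l_jp^s)}(1-\chi_r)=0$, and $E_j^{(l_jp^s)}=0$ in $R$.

If $a\ge l_jp^r$, let $p^s$ be the largest power of $p$ not exceeding
$a/l_j$. By \eqref{eq:lucas} and Lucas's theorem,
$\sqbinom{a}{l_jp^s}_j\ne0$, so $E_j^{(a)}=0$ in $R$. The same holds for
$F_j^{(a)}$, and Lemma \ref{lem:rankone} applies to $j$. Its last
assertion shows that $E_i^{(a)}$ and $F_i^{(a)}$ vanish for large $a$
whenever $i$ is adjacent to $j$. By connectedness the lemma applies to
all $i$, and $\bb_{\square_N}\subset J_r$ for some $N$.

Each $\bb_\nu$ has codimension at most $\ell^n$ in $U^0$. To see this,
note that $\bb_\nu$ contains the characteristic function of the
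complement of
\[
\{\lambda\in X\mid\bar\lambda\equiv\nu\bmod p^s\},
\]
for every $s$. Since $X_0=0$, for given $t$ and large $s$ this set lies
in one coset of $p^tX$, so it meets at most $\ell^n$ cosets of
$\ell p^tX$. Thus the functions of period $\ell p^tX$ span a space of
dimension at most $\ell^n$ modulo $\bb_\nu$, for every $t$.

It follows that $J_r\cap U^0$ has finite codimension in $U^0$. So the
chain of ideals $J_s\cap U^0$ stops, and hence so does the chain of the
$J_s$.

Now assume that the condition fails. If $X_0\ne0$, take
$0\ne\xi\in X_0$ and $I'=\emptyset$. Otherwise let $I'$ be a component
with $l_j\alpha_j\in\ell X$ for all $j\in I'$, and let $\xi$ be the sum
of its positive roots. Fix $r$ and $\lambda\in\pi$. Let $\nu$ be a
positive multiple of $\ell p^r\xi$ with $\lambda+\nu\notin W\pi$. Put
$N_i=l_ip^r$ for $i\in I'$ and $N_i=0$ otherwise, and let
\[
\Gamma=\nu+\textstyle\sum_i\Z N_i\alpha_i\subset\ell p^rX .
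\]
Then $N_i\mid\mu_i$ for all $\mu\in\Gamma$. By \eqref{eq:lucas} and
Lucas's theorem, $\sqbinom{m}{t}_i=0$ if $N_i\mid m$ and $N_i\nmid t$.

We claim that all weights of $L(\nu)$ lie in $\Gamma$. If not, let $\mu$
be maximal among those that do not. There is a nonzero vector
$F_i^{(a)}x$ of weight $\mu$ with $a\ge1$. The weight of $x$ is in
$\Gamma$, so $N_i\nmid a$. By simplicity, $E_j^{(b)}F_i^{(a)}x\ne0$ for
some $j$ and some $b\ge1$. This vector has weight in $\Gamma$, which
forces $j=i$ and $N_i\mid b-a$. Expand it by \ref{U}(c). A nonzero term
must have $N_i\mid t$, because of the binomial coefficient, and
$N_i\mid b-t$, because $E_i^{(b-t)}x\ne0$. Hence $N_i\mid a$, a
contradiction.

The module $L(\lambda)\otimes L(\nu)$ is therefore killed by $J_r$. It is
not killed by $\Lambda$, since $\lambda+\nu$ is one of its weights. Thus
$J_r\ne\Lambda$ for every $r$.
\end{proof}

For $q=1$ we have $l_j=\ell=1$, so the defining ideal in the hyperalgebra
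is never finitely generated. On the other hand, for $\mathsf{SL}_3$ with
$q=-1$ and $p$ odd, it is always principal.

\section{Generators of product form}\label{sec:explicit}\noindent
We return to the two settings of \cite{DGS}. For $h\in Y$ put
\[
\Phi_h=\prod_{\lambda\in W\pi}\bigl(K_h-v^{\bil{h}{\lambda}}\bigr),
\qquad
\varphi_h=\prod_{\lambda\in W\pi}\bigl(h-\bil{h}{\lambda}\bigr),
\]
over $\Q(v)$ and over $\Q$ respectively. By
\cite[Corollaries 4.17, 5.4]{DGS}, each of these infinite families
generates the corresponding ideal $\Lambda$.

\begin{prop}\label{prop:explicit}
{\rm(a)} Over $\Q(v)$, some $n+1$ of the $\Phi_h$ generate $\Lambda$, and
no set of fewer than $n$ does. If $\g$ is semisimple, some $n$ of them
generate $\Lambda$.

{\rm(b)} In the classical case, some $n+1$ of the $\varphi_h$ generate
$\Lambda$. If $\g$ is semisimple, then $\Lambda$ is generated by the
single element $\varphi_h$, for every $h\in Y$ outside a finite union of
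hyperplanes.
\end{prop}

\begin{proof}
As in the proof of \cite[Lemma 4.15]{DGS}, there is a basis
$H_1,\dots,H_n$ of $Y$ avoiding any given finite union of hyperplanes.
Choose it with each $H_a$ injective on $W\pi$. Then $\Phi_{H_a}$ is a
polynomial in $K_{H_a}$ with simple roots. So these $n$ elements generate
$\I(D)$ in $U^0$, for a finite grid $D\subset X$ containing $W\pi$. If
$h$ is injective on $D$, then adjoining $\Phi_h$ yields $\I(W\pi)$. The
classical case is the same. This gives the bound $n+1$.

Given fewer than $n$ elements of $Y$, there is a nontrivial character
$\sigma:Y\to\{\pm1\}$ that is trivial on them. The automorphism
\[
K_h\mapsto\sigma(h)K_h,\qquad E_i\mapsto\sigma(d_ih_i)E_i,\qquad
F_i\mapsto F_i
\]
fixes the corresponding $\Phi_h$. It does not preserve $\Lambda$, since
for $\sigma(h)=-1$ it sends $\Phi_h$ to a function with no zero on $X$.
So those elements do not generate $\Lambda$.

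Now let $\g$ be semisimple, and let $\partial$ be the set of minimal
elements of $X^+-\pi$. It is finite by Dickson's lemma, as $X/Q$ is
finite and dominant weights have nonnegative coordinates with respect to
the simple roots. Require also that $H_1$ be injective on
$W\pi\cup\partial$. The quotient of $U$ by the $\Phi_{H_a}$ is a quotient
of a semisimple algebra $S(\pi'')$, for any finite saturated $\pi''$ with
$D\subset W\pi''$. If $\mu\in X^+-\pi$, then $L(\mu)$ has a weight in
$\partial$, where $\Phi_{H_1}$ does not vanish. So the simple modules of
the quotient are exactly the $L(\lambda)$ with $\lambda\in\pi$, and the
quotient is $S(\pi)$. This proves (a).

For (b), define $\partial$ using the full weight lattice of $\g$ in place
of $X$. Take $h$ injective on $W\pi\cup\partial$, with
$\bil{h}{\alpha_i}\ne0$ for all $i$. For large $s$ the polynomials
$\varphi_h$ and $\varphi_h^{s\alpha_i}$ in $h$ are coprime. By
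\ref{U}(a), $E_i^s$ and $F_i^s$ then vanish in $R=U/U\varphi_hU$. Lemma
\ref{lem:rankone} shows that the image of $U^0$ in $R$ is finite
dimensional and that $R$ has only finitely many nonzero degrees. By the
triangular decomposition $R$ is finite dimensional, and by Weyl's theorem
it is semisimple. Its simple modules are identified as before.
\end{proof}

\section{Examples}\noindent
We compare the results with earlier presentations, and show that the two
counts in Theorem \ref{thm:main} can differ.

\subsection{Type $A_{n-1}$}
Let $\g=\mathfrak{gl}_n$ and let $k$ have characteristic zero. The
presentation of the $q$-Schur algebra in \cite{DG:PSA} adds $n+1$
relations to those of $U$. By Corollary \ref{cor:main} one relation
suffices, also at roots of unity, and the same is true of the rational
Schur algebras.

Here is such a relation for the classical Schur algebra $S(2,r)$. Put
$h=H_1-H_2$ and $z=H_1+H_2$, and let $t\in\{0,1\}$ have the parity of
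$r+1$. Then $\Lambda$ is generated by
\[
f=\prod_{j=0}^r(h-r+2j)+(z-r)(h-t)(h-r-2).
\]
Indeed, $f$ vanishes on $W\pi$ and is a nonzero constant on each of the
lines $h=t$ and $h=r+2$. As in \ref{prop:wall}, the first of these lines
forces $E$ and $F$ to be nilpotent modulo $f$, so Lemma \ref{lem:rankone}
applies, and $e_t=e_{r+2}=0$. By the representation theory of
$\mathfrak{sl}_2$, the only possible values of $h$ are then
$r,r-2,\dots,-r$. The relation $f=0$ now reduces to $z=r$, and Theorem
\ref{thm:ring} applies.

\subsection{Types $B_n$, $C_n$, $D_n$}
For tensor powers of the vector representation, the presentations in
\cite[\S6]{DGS} contain a relation for each of the elements
$\pm H_1\pm\cdots\pm H_n$. For tensor powers of the spin representation
they contain $n$ relations. In the classical case each of these lists can
be replaced by one relation $\varphi_h=0$, by Proposition
\ref{prop:explicit}. Over $\Q(v)$ one relation suffices by Corollary
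\ref{cor:main}, although $n$ are needed if they are to have the form
$\Phi_h=0$.

\subsection{Dependence on $q$}
Take the root datum of $\mathsf{GL}_5\times\mathsf{GL}_1^9$, so that
$c=10$, and let $k=\mathbb C$ and
$\pi=\{2\varepsilon_1,\varepsilon_1+\varepsilon_2\}$. If $q$ is not a
root of unity, then $d=d^0=10$ and $\gen(\Lambda)=\gen^0(\Lambda)=1$. If
$q^2=-1$, then $L(2\varepsilon_1)$ has only the five weights
$2\varepsilon_a$, so $d=d^0=5$. In that case $\Lambda$ is still
principal, but $\gen^0(\Lambda)=2$.

\end{document}
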